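# Ring patterns and constant mean curvature: convergence, the Lawson correspondence, and closed discrete minimal surfaces of every genus

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Bobenko, Hoffmann and Smeenk [BHS] construct discrete constant mean curvature (cmc) surfaces in $\mathbb R^3$ and $\mathbb R^{2,1}$ from orthogonal ring patterns. These surfaces consist of touching disks. The authors pose two problems: to prove the convergence seen in their experiments, and to find a Lawson correspondence with minimal surfaces of touching disks in $S^3$ and $AdS_3$. We solve both. We then construct closed discrete minimal surfaces in $S^3$ of every positive genus.

**Previous results.**

- For minimal surfaces in $\mathbb R^3$, convergence on simply connected pieces without umbilics is proved in [BHSp] and [LD].
- Bobenko [Bo] derived the sinh-Gordon equation as a formal limit of ring patterns. He obtained spherical patterns as small deformations of rigid circle patterns.
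- Bücking [Bü] proved $C^\infty$ convergence, with an error estimate, of *hyperbolic* ring patterns to negative solutions of $\Delta u=\sinh 2u$ on simply connected planar domains. This is the Lorentzian case without umbilics. Her proof uses convexity, which fails for $\mathbb R^3$.
- Xiong and Xu [XX] proved rigidity of spherical patterns for a modified notion of curvature.
- Lawson correspondences are known for a different discretization, by circular nets [BHRS], [BR].

**New results.** Cmc and minimal *disk surfaces* are defined in Section 2. In $\mathbb R^3$ and $\mathbb R^{2,1}$ they are the $S_1$-cmc surfaces of [BHS].

**Theorem 1 (isometric Lawson correspondence).** *Simply connected cmc disk surfaces in $\mathbb R^3$ correspond bijectively, up to congruence, to simply connected minimal disk surfaces in $S^3$. Corresponding faces and disks are congruent. The same holds for $\mathbb R^{2,1}$ and $AdS_3$.*

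We say that disk surfaces *converge* to an immersion $f$ on a compact set $K$ if the following hold.

1. They are parametrized by square grids, with mesh tending to zero, of flat cone metrics near $K$.
2. Their points, face planes and normals converge uniformly on $K$, umbilics included.
3. Near each non-umbilic point, the grid coordinates converge smoothly to conformal curvature line coordinates, and difference quotients of all orders converge to the derivatives of $f$.

**Theorem 2 (convergence).** *Let $M$ be a connected oriented surface. Let $f$ be an immersion of $M$ that has $H=1$ in $\mathbb R^3$, is minimal in $S^3$, is spacelike with $H=1$ in $\mathbb R^{2,1}$, or is spacelike with $H=0$ in $AdS_3$. Then on every compact set $K\ne M$, $f$ is a limit of disk surfaces of the same type.*

There is no assumption on stability, umbilics or topology. All periods of the discrete surfaces close exactly.

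**Theorem 3 (closed and periodic surfaces).**

*(a) For all $m,k\ge1$ and all large $j$ there is a closed embedded minimal disk surface in $S^3$ of genus $mk$ with $4(m+1)(k+1)j^2$ disks. As $j\to\infty$ these surfaces converge to Lawson's surface $\xi_{m,k}$.*

*(b) Lawson's two doubly periodic cmc surfaces are limits of doubly periodic cmc disk surfaces.*

*(c) Let $f_0$ be a triply periodic minimal surface generated from a quadrilateral by reflections in the four faces of a tetrahedron, for example Schwarz's P or Schoen's I-WP surface. Every surface with $H\neq0$ in the real-analytic cmc family through $f_0$ (Section 5.3) is a limit of triply periodic cmc disk surfaces.*

We do not prove convergence rates or uniqueness of the discrete solutions.

## 2. Disk surfaces and the Lawson correspondence

### 2.1 Definitions

Let $G$ be a quadrangulation of a connected oriented surface, with vertices $s$, edges $b$ and faces $c$. Each edge has a sign $\sigma=\pm1$ (horizontal or vertical), alternating around faces. Vertices and faces together are called *nodes*, and $s\sim c$ denotes incidence.

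A *disk surface* $P$ in a pseudo-Euclidean space realizes the faces as convex spacelike quadrilaterals with incircles, such that adjacent incircles touch. Write $P_s$ for the vertices, $P_b$ for the touching points, and $P_c,d_c$ for the centres and radii of the circles. Put $d_s=|P_b-P_s|$.

A Christoffel dual $P^*$ has radii $d_v^*=\lambda/d_v$ and satisfies
$$
P_b=P_s+d_st=P_c+d_ce,\qquad P_b^*=P_s^*+\sigma d_s^*t=P_c^*-\sigma d_c^*e. \tag{1}
$$
Here $t,e$ are orthonormal and $t$ is parallel to the edge. A single face always has such a dual, unique up to translation.

Let $\delta=1$ in the Riemannian cases and $\delta=-1$ in the Lorentzian cases. Fix $0<\lambda<1$ and put $a=\delta\lambda$. Write $d_v=\sqrt\lambda\,e^{\rho_v}$, set $\epsilon_s=1$, $\epsilon_c=-1$, and define
$$
A_v=1+\epsilon_vae^{2\rho_v},\qquad B_v=1+\epsilon_vae^{-2\rho_v},\qquad \tilde\rho_v=\rho_v+\tfrac12\log(B_v/A_v).
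$$
We always require $A_v,B_v>0$.

**Definition.** *Flat case.* A pair $(P,P^*)$ in $\mathbb R^3$ or $\mathbb R^{2,1}$ is *cmc* if, with $n=P^*-P$, each $n_c$ is orthogonal to its face and $\delta\langle n_c,n_c\rangle=A_cB_c$.

*Curved case.* A pair $(P,P^*)$ in $\mathbb R^4$ or $\mathbb R^{2,2}$ is *minimal* in the quadric $\langle X,X\rangle=\delta$ if $P_c$, $P_c^*$ and the face are mutually orthogonal, $\delta\langle P_c,P_c\rangle=A_c$, and $\delta\langle P_c^*,P_c^*\rangle=B_c$.

We call $n$, respectively $(P,P^*)$, the *normal data*. By (1), the normal data at $b$ are orthogonal to $t$. In the flat case,
$$
\delta\langle n_b,n_b\rangle=(1+\sigma a)^2,\qquad \delta\langle n_s,n_s\rangle=A_sB_s. \tag{2}
$$
In the curved case the Gram matrices of the normal data at $b$ and $s$ are
$$
\delta\begin{pmatrix}1&-\sigma a\\-\sigma a&1\end{pmatrix},\qquad \delta\begin{pmatrix}A_s&0\\0&B_s\end{pmatrix}. \tag{3}
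$$

**Agreement with [BHS].** In an $S_1$-cmc pair, corresponding circles are coaxial [BHS, §§3, 10]. By (1), $\langle n_c,n_c\rangle+d_c^2+d_c^{*2}$ is then constant. If $n$ is nonzero (timelike when $\delta=-1$), a unique scaling makes this constant $\delta(1+\lambda^2)$ with $\lambda<1$. This gives our definition.

Conversely, take a cmc pair in our sense and an edge $ss'$. Let $\hat s,\hat s',\hat s^*,\hat s'^*$ be the Möbius lifts of the four vertex spheres with positive radii. Placing the origin at $P_b$, one reads off from (1) that
$$d_s(\hat s+\sigma\hat s'^*)=d_{s'}(\hat s'+\sigma\hat s^*).$$
After orienting the spheres, this is the Moutard equation of a Darboux pair. By (2), $n$ is a two-sphere Koebe net up to scale. Its ring pattern has modulus $q=(1-\lambda)/(1+\lambda)$.

**The curved definition.** It says that the circles of $P$ and $P^*$ lie on the quadric and that $P_v^*\perp P_v$ at all nodes. The spheres $\langle X,P_s\rangle=\delta$ of the quadric touch at the points $P_b$ and meet the circles orthogonally there. So the surface is $S_1$-isothermic. Its normal field $P^*$ is Christoffel dual to it. Hence the mixed areas vanish, and so does the mean curvature in the sense of [BPW].

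### 2.2 Proof of Theorem 1

Let $o_c=\pm1$ be the orientation of a positive basis of the face $c$ followed by its normal data. Theorem 1 follows from the next statement, whose conditions are the same in the flat and curved cases.

**Proposition 4.** *Let $G$ be simply connected. In either case, $(a,\rho,o)$ comes from a surface if and only if*
$$
\sum_{s\sim c}2\arctan e^{\rho_s-\rho_c}=2\pi,\qquad \sum_{c\sim s}2o_c\arctan e^{\tilde\rho_c-\tilde\rho_s}\in2\pi\mathbb Z \tag{4}
$$
*at all faces and all interior vertices. The surface is unique up to an orientation-preserving isometry.*

*Proof.* The first condition says that the four right-angled kites around $P_c$ form a face. This face, with its dual and its normal data, is then determined up to an orientation-preserving isometry.

At an edge $b$, the vector $t$ and the normal data at $b$ span a nondegenerate hyperplane. By (2) and (3), their Gram matrix is the same for both adjacent faces. So there is exactly one way to attach the second face with its prescribed orientation.

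Going around a vertex $s$ produces an isometry that fixes $P_s$ and $P_s^*$. It is a rotation of the Euclidean plane orthogonal to the normal data at $s$. We compute its angle.

Let $t,t'$ be the edge directions of $c$ at $s$, let $\psi$ be their angle, and let $\bar t,\bar t'$ be their projections to that plane. Put $X=e^{2\rho_s}$ and $Y=e^{2\rho_c}$, so that $\cos\psi=(X-Y)/(X+Y)$. In the flat case $\langle t,n_s\rangle=d_s-\sigma d_s^*$. In the curved case $\langle t,P_s\rangle=-d_s$ and $\langle t,P_s^*\rangle=-\sigma d_s^*$. The two edges have opposite signs, and in both cases we obtain
$$
\langle\bar t,\bar t'\rangle=\cos\psi-\frac{a(X-X^{-1})}{A_sB_s},\qquad |\bar t|\,|\bar t'|=\frac{1-a^2}{A_sB_s}.
$$
Thus the angle $\theta$ between the projections satisfies
$$(1-a^2)(X+Y)\cos\theta=(1+a^2)(X-Y)+2a(1-XY),$$
and therefore
$$
\tan^2\frac\theta2=\frac{(Y-a)(1+aX)}{(1-aY)(X+a)}=e^{2(\tilde\rho_c-\tilde\rho_s)}.
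$$
The normal data at $s$ and at $c$ differ by vectors parallel to the face. So the oriented angle is $o_c\theta$, and the rotation is trivial exactly when the second condition holds. Simple connectivity completes the proof. ∎

From now on we take $o\equiv1$ and all angle sums equal to $2\pi$. Put $g(x)=2\arctan e^x-\pi/2$, so that $g'=1/\cosh$. Let $\kappa_v=2\pi-\frac\pi2\deg v$. Then (4) becomes the *discrete Gauss equation*
$$
\sum_{v'\sim v}g(\rho_{v'}-\rho_v)+\Lambda_v=\kappa_v, \tag{5}
$$
where $\Lambda_c=0$ and $\Lambda_s=\sum_{c\sim s}[g(\tilde\rho_c-\tilde\rho_s)-g(\rho_c-\rho_s)]$.

## 3. From smooth to discrete solutions

### 3.1 Setting

Let $f$ be as in Theorem 2 and not totally umbilic, with unit normal $N$. Put $f^*=f+N$ in the flat case and $f^*=N$ in the curved case. Let $Q=dz^2$, $z=z_1+iz_2$, be a real constant multiple of the Hopf differential. For a constant $\mu>0$, the orthonormal frame satisfies
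$$
\partial_jf=\mu e^ue_j,\quad \partial_jf^*=(-1)^{j-1}\mu e^{-u}e_j,\quad \langle de_1,e_2\rangle=\partial_1u\,dz_2-\partial_2u\,dz_1. \tag{6}
$$
These equations define a connection, which is flat exactly when $\Delta u+2\delta\mu^2\sinh2u=0$.

Distances, areas and $\Delta$ refer to the flat metric $|Q|$. Let $Z$ be the zero set of $Q$, and let $r$ be the distance to $Z$, capped at 1. Near a zero of order $m$, smoothness of the metric $e^{2u}|Q|$ means
$$
u=-\alpha\log r+(\text{a smooth function on the surface}),\qquad \alpha=\frac m{m+2}<1 .
$$
Derivatives of $u$ of order $j\ge1$ are $O(r^{-j})$, and the smooth part has gradient $O(r^{-\alpha})$. In global estimates, $\alpha$ is the largest of these exponents. Fix $p\in(1,2)$ with $p\alpha<1$, so that $r^{-2\alpha}\in L^p$.

In this section $Q$ is *square-tiled*: there is a grid of coordinate squares with $Z$ among its vertices. Its subdivisions give grids $G$ of mesh $2h\to0$. The domain $D$ is either a closed surface or a relatively compact smooth domain with $\partial D\cap Z=\emptyset$. The function $u$ is such that $e^{2u}|Q|$ is a smooth metric near $\bar D$.

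Let $\mu(\tau)>0$ and $W_\tau$ depend smoothly on $\tau\in\mathbb R^l$, where $W_\tau$ is smooth and supported in a fixed compact subset of $D\setminus Z$. We study
$$
\Delta(u+\varphi)+2\delta\mu(\tau)^2\sinh2(u+\varphi)=W_\tau,\qquad \varphi\in H_0^1(D)\cap C^0. \tag{7}
$$

Put $F_0=-\Delta u$, computed off $Z$; this lies in $L^p$. For $F\in L^p(D)$, let $\varphi=SF\in H^1_0$ solve $-\Delta\varphi+\varphi=F-F_0$. It lies in $W^{2,p}$ of the smooth surface, which embeds compactly in $C^0$. Equation (7) is the fixed point equation of the compact smooth map
$$
T(F,\tau)=\varphi+2\delta\mu^2\sinh2(u+\varphi)-W_\tau .
$$

To discretize, take $a=\delta\mu^2h^2$ and place the node $c$ at the centre of its square. Off $Z$, the nodes and the *links* $s\sim c$ form a diagonal square lattice. We write $\nabla_e$ for the difference along a link $e$.

Put $\rho_v=u_v+\varphi_v$. Here $u_v=u(v)$ off $Z$, $u_v=-\alpha\log h$ at a zero with exponent $\alpha$, and $\varphi_v=0$ outside $D$. Let $U_s$ be the cell dual to $s$ in $G$, and let $U_c=\emptyset$. Extend $F$ by zero and define $\varphi=S_hF$ by
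$$
\kappa_v-\sum_{v'\sim v}g(\rho_{v'}-\rho_v)+|U_v|\varphi_v=\int_{U_v}F\qquad(v\in D). \tag{8}
$$

### 3.2 Estimates across the umbilics

Near $Z$ the differences $\nabla\rho$ are not small, and $g$ is bounded. The key point is that the flux of $u$ stays strictly inside the range of $g$. It plays the role of a coherent angle system in [BSp].

**Lemma 5.** *For $F$ in a bounded subset of $L^p$ and $h$ small, (8) has a unique solution. It depends continuously on $F$, and*
$$
\sum_e|\nabla_e\varphi|^2+\max|\nabla_e\rho|+\max|\varphi_v|\le C .
$$
*If $h\to0$ and $F_h\rightharpoonup F$, the piecewise linear interpolants of $S_hF_h$ converge to $SF$ in $L^2$.*

*Proof. Step 1: the flux.* The segment dual to a link $sc$ joins the midpoints of the two edges of $c$ at $s$. These segments bound cells $V_v$ around the nodes. Let $Y_e$ be the flux of the gradient of $u$ through the segment dual to $e$.

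At a zero of order $m$, the logarithmic term has total flux $-\alpha(m+2)\pi=\kappa_v$. Hence at every node
$$
\sum_{v'\sim v}Y_{vv'}=\kappa_v-\int_{V_v}F_0 .
$$
A dual segment has length $\sqrt2h$ and distance at least $h/\sqrt2$ from $Z$. It therefore subtends an angle at most $\pi/2$ from a zero, and
$$|Y_e|\le\alpha\pi/2+O(h^{1-\alpha}).$$
So $y_e=g^{-1}(Y_e)$ is defined and uniformly bounded.

Put $E_e=y_e-\nabla_eu$. It is bounded where $r\le10h$. By Taylor's formula it is $O(h^3/r^3)$ elsewhere. Thus $\sum|E_e|\le C$.

Equation (8) is equivalent to
$$
\sum_e\big(g(\nabla_e\rho)-Y_e\big)\nabla_e\psi+\sum_s|U_s|\varphi_s\psi_s=\sum_v\psi_v\Big(\int_{U_v}F-\int_{V_v}F_0\Big) \tag{9}
$$
for all $\psi$ vanishing outside $D$. Write $\|\psi\|_q^q=\sum h^2|\psi_v|^q$. The right side of (9) is at most $C\|\psi\|_{p'}$ in absolute value.

*Step 2: energy.* Put $t_e=\nabla_e\rho-y_e=\nabla_e\varphi-E_e$ and
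$$J=\sum_e\min(t_e^2,|t_e|)+\sum_s|U_s|\varphi_s^2 .$$
For bounded $y$ we have $(g(y+t)-g(y))t\ge C^{-1}\min(t^2,|t|)$. So for $\psi=\varphi$, the left side of (9) is at least $J/C-C$.

Define $q\in(1,2)$ by $1/q=1/2+1/p'$. Apply the Sobolev embedding $W^{1,q}\subset L^{p'}$ to the interpolant of $\varphi$. Split $\nabla\varphi$ into $E$, the part of $t$ with $|t|>1$, and the rest. This gives
$$
\|\varphi\|_{p'}\le C\sqrt J+Ch^{2/q-1}(1+J).
$$
For small $h$, the left side of (9) with $\psi=\varphi$ therefore exceeds the right side once $J$ exceeds a fixed constant.

Equation (9) is the Euler–Lagrange equation of a function with positive definite Hessian. We have shown that its radial derivative is positive for large $J$. So it has a unique critical point, which depends continuously on $F$ and has $J\le C$. This bounds $\max|\nabla\rho|$, $\sum|\nabla\varphi|^2$ and $\|\varphi\|_{p'}$.

*Step 3: the uniform bound.* We can now write $g(\nabla_e\rho)-Y_e=k_et_e$ with $C^{-1}\le k_e\le1$. Then (9) reads
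$$
\sum k_e\nabla_e\varphi\nabla_e\psi=\sum k_eE_e\nabla_e\psi+\ell(\psi),\qquad|\ell(\psi)|\le C\|\psi\|_{p'} .
$$
Identify all nodes outside $D$ to one node. Split $\varphi=\varphi'+\varphi''$ according to the two terms on the right.

The potential of the single source $k_eE_e\nabla_e\psi$ takes its extreme values at the ends of $e$. Testing its equation with itself shows that these values differ by at most $|E_e|$. Hence $\operatorname{osc}\varphi'\le\sum|E_e|\le C$.

For $\varphi''$ we use Stampacchia's argument. If $D$ is closed, normalize $\varphi''$ to have median zero. For $x\ge0$ let $\psi=(\varphi''-x)_+$ and $\mathcal A(x)=h^2\#\{\varphi''>x\}$. The Sobolev and Hölder inequalities give
$$
\|\psi\|_{3p'}^2\le C\sum|\nabla\psi|^2\le C\|\psi\|_{3p'}\,\mathcal A(x)^{2/(3p')}.
$$
So $\mathcal A(x')\le C(x'-x)^{-3p'}\mathcal A(x)^2$ for $x'>x$. Iteration shows that $\mathcal A$ vanishes at a uniformly bounded level. The same applies to $-\varphi''$. Together with the bound on $\|\varphi\|_{p'}$, this bounds $\max|\varphi|$.

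*Step 4: the limit.* A subsequence of the interpolants converges weakly in $H^1$ and strongly in $L^2$ to some $\varphi\in H^1_0(D)$. Test (8) with $\psi\in C_c^\infty(D\setminus Z)$. On its support $\sum|\nabla\rho|^2\le C$ and $|\nabla\psi|\le Ch$, so replacing $g(\nabla\rho)$ by $\nabla\rho$ costs $O(h)$. In the limit, $-\Delta(u+\varphi)+\varphi=F$ off $Z$. Points have zero capacity, so $\varphi=SF$. ∎

With $\varphi=S_hF$, define
$$T_h(F,\tau)=\varphi_s+\Lambda_s/|U_s|-W_\tau\quad\text{on }U_s\cap D .$$
At a fixed point $F=T_h(F,\tau)$, equation (5) holds at all nodes away from $\partial D$ and from the support of $W$.

**Lemma 6.** *If $F_h\rightharpoonup F$ and $\tau_h\to\tau$, then $T_h(F_h,\tau_h)\to T(F,\tau)$ in $L^p$. Consequently $T_h\to T$ uniformly on bounded sets.*

*Proof.* By Lemma 5, $|a|e^{2|\rho|}\le Ch^2(r+h)^{-2\alpha}$, which tends to zero uniformly. So $A_v,B_v>0$, and
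$$\tilde\rho_v-\rho_v=-\epsilon_va\sinh2\rho_v+O(a^2e^{4|\rho_v|}).$$
It follows that $|\Lambda_s|/|U_s|\le Cr^{-2\alpha}$ on $U_s$.

The values of $\rho$ at $s$ and at its neighbours converge in measure to $u+SF$. Off $Z$ there are four neighbours and $|U_s|=4h^2$. Hence $\Lambda_s/|U_s|\to2\delta\mu^2\sinh2(u+SF)$ in measure. Dominated convergence proves the first claim.

The second claim follows because bounded sets are weakly precompact and $T$ maps weakly convergent sequences to strongly convergent ones. ∎

### 3.3 Regularity and convergence of the surfaces

In the next two lemmas, $(F_h,\tau_h)$ are fixed points of $T_h$ converging to $(F,\tau)$. We put $\bar u=u+SF$.

**Lemma 7.** *Locally in $D\setminus Z$, $\rho\to\bar u$ in $C^\infty$ on vertices and on faces. For each of the four directions of links $s\to c$, the quotient $\nabla\rho/h$ converges in $C^\infty$ to the corresponding derivative of $\bar u$.*

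*Proof.* All norms here are local discrete Sobolev norms. The equation is $\sum g(\rho_{v'}-\rho_v)=h^2R_v$. On each type of node, $R_v$ is a uniformly smooth function of the position and of the nearby values of $\rho$. In particular it is bounded.

A difference quotient $\gamma$ of $\rho$ along a link direction solves a linear divergence-form equation with coefficients in $[C^{-1},1]$. Its right side is a difference quotient of $R$. Testing with $\chi^2\gamma$, for a cutoff $\chi$, bounds $\gamma$ in $H^1$ of the whole node lattice. Thus $\gamma$ is bounded in $L^4$, and $h\gamma^2\le C$.

Now write
$$
h^{-2}\sum_{v'\sim v}(\rho_{v'}-\rho_v)=R_v+h^{-2}\sum_{v'\sim v}\big(h\gamma_{vv'}-g(h\gamma_{vv'})\big).
$$
From here on, take higher differences along translations of $G$, which preserve the type of a node. The last term has $\gamma$-derivative $O(h\gamma^2)=O(1)$, so the right side is bounded in $H^1$. The interior $H^2$ estimate for the lattice Laplacian then bounds $\gamma$ in $H^2$.

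For $j\ge2$, $H^j$ is preserved by composition with smooth functions. The same argument therefore takes a bound for $\gamma$ in $H^j$ to one in $H^{j+1}$. Lemma 5 identifies the limit of $\rho$. The first $H^1$ bound shows that parallel links of the two types have the same limiting quotient, which must be the derivative of $\bar u$. ∎

**Lemma 8.** *Let $D'\subset D$ be a domain on which $W=0$. After applying isometries, the surfaces of Proposition 4 converge, on compact subsets of the universal cover of $D'$, to the surface defined by $\bar u$. Off $Z$ their frames converge too. If the limit embeds a compact subdomain, so do the approximants for small $h$.*

*Proof.* Give each face a frame consisting of its centre, an orthonormal basis $e_1,e_2$ and its normalized normal data.

Let $c,c'$ share the edge $b$. Let $e$ point from $P_c$ to $P_b$, and $e'$ from $P_b$ to $P_{c'}$. Put $\varpi=d_c+d_c^*+d_{c'}+d_{c'}^*$, so that $\varpi\le Ch(r+h)^{-\alpha}$. By (1),
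$$
P_{c'}-P_c=d_ce+d_{c'}e',\qquad P^*_{c'}-P^*_c=-\sigma(d_c^*e+d_{c'}^*e'). \tag{10}
$$
Both $e$ and $e'$ are orthogonal to $t$ and have inner products $O(\varpi)$ with the normal data at $b$. Since $o_c=o_{c'}$, we get $e'=e+O(\varpi)$, measured in the frame at $c$. So the transition between the two frames is $I+O(\varpi)$, up to rotations of $(e_1,e_2)$.

In a chart off $Z$, let $e_1$ point to the eastern touching point. Then (10) gives the first two equations of (6) to first order in $h$.

The angle at $P_c$ between consecutive touching points is $\pi/2+g(\rho_s-\rho_c)$. So the counterclockwise angle from the eastern to the western point is $\pi+2h\partial_2\bar u+o(h)$. The angle from the southern to the northern point is $\pi+2h\partial_1\bar u+o(h)$. Since $t$ is common to adjacent faces, this gives the third equation of (6).

The transitions are smooth functions of $h$, $\rho$ and $\nabla\rho/h$, equal to $I$ at $h=0$. By Lemma 7 they have the form $I+2h\,\mathcal U_{j,h}$, where $\mathcal U_{j,h}$ converges in $C^\infty$ to the connection (6). The discrete Gronwall inequality gives convergence of the frames, and differencing the recursion gives $C^\infty$ convergence.

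A face within distance $\eta$ of $Z$ can be joined to one at distance about $\eta$ by a straight row of faces leading away from $Z$. Along this row $\sum\varpi\le C\eta^{1-\alpha}$. So points, planes and normals converge uniformly across $Z$.

Finally, project a small neighbourhood to a tangent plane of the limit. The resulting piecewise linear map preserves orientation on every triangle and is uniformly close to a homeomorphism. It has degree one, so it is injective on a fixed smaller neighbourhood. Uniform convergence to an embedding then gives global injectivity. In $S^3$ the same argument applies after radial projection. ∎

### 3.4 Closing conditions

Let $\Phi(\varphi,\tau)\in\mathbb R^l$ be a smooth function of the parallel transports of (6), for $u+\varphi$ and $\mu(\tau)$, along finitely many fixed curves avoiding $Z$. It is $C^1$ on $W^{2,p}\times\mathbb R^l$, because first derivatives have $L^p$ traces on curves.

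Let $X_h$ be the set of pairs with $F=T_h(F,\tau)$ in a small closed ball about $(F_0,0)$. It is compact.

**Proposition 9.** *Suppose $(\varphi,\tau)=(0,0)$ solves (7) and $\Phi=0$, and that the linearization of this system has trivial kernel. Let $\Phi_h:X_h\to\mathbb R^l$ be continuous, with $\Phi_h(F_h,\tau_h)\to\Phi(SF,\tau)$ whenever $X_h\ni(F_h,\tau_h)\to(F,\tau)$. Then for all small $h$ there are points of $X_h$ with $\Phi_h=0$, and they can be chosen to converge to $(F_0,0)$. The same holds within the functions invariant under a finite symmetry group of the data.*

*Proof.* The map $(F,\tau)\mapsto(F-T,\Phi)$ is a compact perturbation of the identity, with invertible derivative at $(F_0,0)$. On every sufficiently small ball it has Leray–Schauder degree $\pm1$ and is bounded away from zero on the boundary.

By Lemma 6, every sequence of points of $X_h$ with $h\to0$ has a strongly convergent subsequence. Hence $\sup_{X_h}|\Phi_h-\Phi|\to0$. By Tietze's theorem, extend $\Phi_h-\Phi$ to functions on the ball that tend to zero uniformly. Then $(F-T_h,\Phi_h)$ converges uniformly to $(F-T,\Phi)$. So it has the same degree for small $h$, and has a zero.

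All the operators commute with symmetries, which gives the last claim. ∎

## 4. Proof of Theorem 2

We take $\mu=1$. The linearization of (7) is $L=\Delta+4\delta\cosh2u$. Up to the conformal factor this is the Jacobi operator, which is smooth across $Z$. By strict monotonicity of Dirichlet eigenvalues, any smooth domain with boundary can be slightly enlarged so that $L$ has no Dirichlet kernel. We call such domains *regular*.

**Step 1: removing continuous symmetries.** Let $\mathfrak k$ be the space of ambient Killing fields tangent to $f$. We show that $f$ may be perturbed so that $\mathfrak k=0$.

Choose regular domains $K\subset D_0\Subset D_1$ and a point $x\in D_1\setminus\bar D_0$. A derivative of the Green function of $D_1$ in its pole is a Jacobi field $\psi$ with singularity $\operatorname{Re}(1/\zeta)$ at $x$. The implicit function theorem gives normal graphs $f_t$ over $D_0$, with the same mean curvature and with initial velocity $\psi$.

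Suppose unit Killing fields $\xi_t$ were tangent to $f_t$ for a sequence $t\to0$. Write $\xi_t=\xi_t'+\xi_t''$, with $\xi_t'\in\mathfrak k$ and $\xi''_t$ in a fixed complement. Tangency gives
$$\langle\xi_t'',N\rangle-t\,\xi_t'(\psi)=O(t^2+|t|\,|\xi_t''|).$$
So $\xi_t''=O(t)$. In the limit, $\xi'(\psi)=\langle\xi'',N\rangle$ for some nonzero $\xi'\in\mathfrak k$ and some Killing field $\xi''$. Both sides are Jacobi fields, so the identity extends to $D_1\setminus\{x\}$.

But $\xi'$ is either nonzero at $x$ or an infinitesimal rotation about $x$. In both cases $\xi'(\psi)$ has a pole, while the right side is bounded. This is a contradiction. By a diagonal argument we may assume from now on that $\mathfrak k=0$. In particular $Q\not\equiv0$.

**Step 2: controlling the periods.** Choose a compact connected smooth domain $\Omega$ with boundary that contains $K$ in its interior. Add a collar without umbilics to obtain a regular domain $D$.

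Choose an embedded bouquet of loops $\gamma_1,\dots,\gamma_m$ that avoids $Z$ and whose complement in $\Omega$ is a collar of $\partial\Omega$. Let $\Phi\in\mathfrak g^m$ be their monodromies in logarithmic coordinates, where $\mathfrak g$ is the six-dimensional algebra of Killing fields. By (6),
$$
d\Phi_i(\varphi)=\int_{\gamma_i}\big(\partial_\nu\varphi\;\mathcal J+\varphi\,\mathcal B\big)\,ds .
$$
Here $\mathcal B$ is smooth, and $\mathcal J(x)\in\mathfrak g$ is the infinitesimal rotation about the normal geodesic at $x$.

The linear functionals of $\mathcal J(x)$ are exactly the normal components of Killing fields. Indeed, $\mathcal J$ has components $(N,f\times N)$ in the flat case and is Hodge dual to $f\wedge N$ in the curved case. Since $\mathfrak k=0$, unique continuation shows that $\mathcal J$ spans $\mathfrak g$ on every open set. Move each loop slightly so that it passes through six points where $\mathcal J$ is linearly independent.

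We claim that $W\mapsto d\Phi(L^{-1}W)$ maps $C_c^\infty(D\setminus\Omega)$ onto $\mathfrak g^m$. Suppose a covector annihilates the image. Its composition with $d\Phi$ is a distribution $\ell$ supported on the bouquet, and $\Psi=L^{-1}\ell$ vanishes on $D\setminus\Omega$. By unique continuation, $\Psi$ is supported on the bouquet.

Applying $L$ to a nonzero distribution supported on a smooth curve gives transversal order at least two, whereas $\ell$ has transversal order at most one. So $\Psi$ and $\ell$ vanish away from the base point. The $i$-th component of the covector then annihilates $\mathcal J$ along $\gamma_i$, and is zero. This proves the claim.

We can therefore choose $W_\tau$, linear in $\tau\in\mathbb R^{6m}$ and supported in $D\setminus\Omega$, so that the system consisting of (7) and $\Phi=0$ has invertible linearization.

**Step 3: making $Q$ square-tiled.** Pass to the double cover of a compact neighbourhood of $\bar D$ on which $\omega=\sqrt Q$ is defined. Let $\tilde Z$ be the preimage of $Z$ together with that of one further point.

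The anti-invariant part of the first cohomology relative to $\tilde Z$ is finite-dimensional and defined over $\mathbb Q$. Its classes are represented by closed anti-invariant forms that vanish near $\tilde Z$. So there are arbitrarily $C^\infty$-small complex forms $\eta$ of this kind such that all relative periods of $\omega+\eta$ lie in $\mathbb Q+i\mathbb Q$.

Integrating $\omega+\eta$ from $\tilde Z$ gives an odd map to a square torus. Pulling back the square shows that the flat structure $(\omega+\eta)^2$ is square-tiled.

This structure is unchanged near $Z$, so (7) and $\Phi$ depend smoothly on $\eta$. By Step 2 and the implicit function theorem, there are nondegenerate solutions $(\varphi_\eta,\tau_\eta)\to0$ with trivial monodromy. They define immersions $f_\eta$ of a neighbourhood of $\Omega$, and $f_\eta\to f$ smoothly.

**Step 4: discretizing.** Fix $\eta$, extend $\varphi_\eta$ smoothly beyond $\bar D$, and take $(u+\varphi_\eta,\tau_\eta)$ as the base solution. Let $\Phi_h$ be the monodromies of the discrete surface along the loops $\gamma_i$. Lemma 8 verifies the hypothesis on $\Phi_h$ in Proposition 9. We obtain disk surfaces with trivial monodromy that converge to $f_\eta$ on $\Omega$. A diagonal sequence converges to $f$. ∎

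## 5. Proof of Theorem 3

We start with two observations.

First, consider a quadrilateral bounded by curvature lines, or by asymptotic lines of a minimal surface. In the metric $|Q|$ its sides are geodesic and its angles are positive multiples of $\pi/2$. Any other zeros of $Q$ contribute negative curvature. By Gauss–Bonnet it is a flat rectangle.

Second, suppose $f$ is generated from a curvature line rectangle $R$ by reflections in four mirrors, with outward unit normals $\nu_1,\dots,\nu_4$ in cyclic order. Let $\rho$ be a nearby symmetric solution of (5).

By uniqueness in Proposition 4, reflection of the grid in a side of $R$ is induced by an ambient involution. By Lemma 8 this involution is close to a reflection in a mirror, so it is itself such a reflection. The dihedral relations at the corners of $R$ hold exactly. Hence adjacent discrete mirrors meet at exactly the smooth angles.

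It remains only to control $\langle\nu_1,\nu_3\rangle$ and $\langle\nu_2,\nu_4\rangle$. Either may serve as $\Phi$ in Proposition 9, with its discrete counterpart as $\Phi_h$. Throughout this section $D$ is closed and $W=0$.

### 5.1 Lawson's closed surfaces

Put $\beta_1=\frac{\pi}{2(k+1)}$ and $\beta_2=\frac\pi{2(m+1)}$. In $S^3\subset\mathbb C^2$, let $p_\pm=(e^{\pm i\beta_1},0)$ and $q_\pm=(0,e^{\pm i\beta_2})$. We use the following facts from [La] and [KW].

- The geodesic quadrilateral $p_+q_+p_-q_-$ bounds an area-minimizing disk $\Sigma$ inside the tetrahedron with these vertices.
- The disk is unique there, so it inherits the symmetries of the quadrilateral.
- Half-turns about its edges generate the closed embedded surface $\xi_{m,k}$, of genus $mk$, from $2(m+1)(k+1)$ copies of $\Sigma$.

**The disk $\Sigma$ is strictly stable.** We use the Killing field $\xi=x_1\partial_{x_3}-x_3\partial_{x_1}$, as in [KW]. On the edge $p_{\varepsilon_1}q_{\varepsilon_2}$, let $\mathbf a_1,\mathbf a_2$ be the unit vectors that increase the two complex arguments.

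Since $\Sigma$ lies in the tetrahedron, its inward conormal is $-\varepsilon_1c_1\mathbf a_1-\varepsilon_2c_2\mathbf a_2$ with $c_1,c_2\ge0$. The normal is $N=\varepsilon_1c_2\mathbf a_1-\varepsilon_2c_1\mathbf a_2$, and these formulas agree at the corners. Thus on the open edges
$$\langle\xi,N\rangle=c_2x_3\sin\beta_1+c_1x_1\sin\beta_2>0.$$
If the first Dirichlet eigenvalue were zero, with positive eigenfunction $\psi$, Green's formula would give $\int_{\partial\Sigma}\langle\xi,N\rangle\,\partial_\nu\psi=0$. This contradicts Hopf's lemma.

**One closing condition suffices.** The flat rectangle $\Sigma$ is symmetric in its diagonals, so it is a square. The diagonals of all its copies lie in mirrors and are curvature lines. They cut $\xi_{m,k}$ into $4(m+1)(k+1)$ flat squares, each a fundamental domain for the reflection group.

Let $R$ be the square with diagonal $p_+q_+$. The half-turn about this diagonal exchanges the two pairs of opposite sides. We work with functions invariant under the reflections and this half-turn. Then $\langle\nu_1,\nu_3\rangle=\langle\nu_2,\nu_4\rangle$. This also holds for discrete solutions, because exchanging horizontal and vertical edges only replaces $P^*$ by $-P^*$.

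Take $\mu=e^\tau$ and $\Phi=\langle\nu_1,\nu_3\rangle$, which vanishes for $\xi_{m,k}$.

**Nondegeneracy.** Let $(\dot\varphi,\dot\tau)$ lie in the kernel of the linearization. Integrating (6) to first order gives a variation field $V$ of $f$ on the universal cover.

The Gram matrix of the basis $\nu_1,\dots,\nu_4$ is stationary. After subtracting a Killing field, the $\nu_i$ are stationary, and so is the half-turn that permutes them. Hence $V$ commutes with all these symmetries. Its normal part is a Jacobi field vanishing on $\partial\Sigma$, so it is zero by strict stability.

Thus $V$ is tangential. It is conformal, since the conformal structure is fixed, and it is tangent to the four sides of $R$. So $V=0$. The metric $\mu^2e^{2u}|Q|$ and the differential $\mu^2Q$ are therefore stationary, which gives $\dot\tau=0$ and $\dot\varphi=0$.

Proposition 9 now gives solutions with $\Phi_h=0$ on the $j\times j$ subdivision of $R$, for all large $j$. Their mirrors have the smooth Gram matrix, so after a small rotation they are the smooth mirrors. The discrete surface therefore closes up exactly as $\xi_{m,k}$ does. By Lemma 8 it converges and is embedded. This proves (a). ∎

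### 5.2 The doubly periodic surfaces

For $k=2,3$, these are the cmc surfaces in $\mathbb R^3$ with the function $u$ of $\xi_{k,k}$ and with $Q$ replaced by $iQ$; see [La] and [BHS, §8.1]. Put $\beta=\beta_1=\beta_2$.

The midlines of $\Sigma$ are now great circle arcs, fixed by $(z,w)\mapsto(w,z)$ and $(z,w)\mapsto(\bar w,\bar z)$. The fundamental square $R$ is a quarter of $\Sigma$ cut out by these midlines. Let sides 1, 2 meet at $p_+$, and let sides 3, 4 meet at the centre of $\Sigma$. We impose symmetry in the sides and in the diagonal through $p_+$, and take $\mu=e^\tau$.

Sides 3 and 4 have the same values of $\ell=\int\mu e^u$ and $\vartheta=\int\mu e^{-u}$. In $S^3$ these are the length of the side and the rotation angle of the normal along it. In $\mathbb R^3$ the two sides are planar curves with total turning $\ell\pm\vartheta$. So the two unknown inner products of mirror normals are
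$$x_\pm=-\cos(\ell\pm\vartheta).$$
Three corners of $R$ are right angles and the fourth is $2\beta$. For four unit vectors in $\mathbb R^3$ this forces
$$(1-x_+^2)(1-x_-^2)=\cos^22\beta. \tag{11}$$

In $S^3$, one of these sides runs from $(1,1)/\sqrt2$ to $e^{i\beta}(1,1)/\sqrt2$. The normals at its ends are $\pm(1,-1)/\sqrt2$ and $\pm ie^{i\beta}(1,-1)/\sqrt2$. So $\ell=\beta$, and $\pm\vartheta\equiv\pi/2+\beta$ modulo $\pi$. Hence one of $x_\pm$ is $0$ and the other is $\pm\sin2\beta$. These are the angles of Lawson's mirrors, which form the base and walls of a triangular prism.

Let $\Phi$ be the inner product that vanishes. By (11), $\Phi=0$ locally determines the other one. For an element of the kernel, (11) shows that both $x_\pm$ are stationary. So $\ell$ and $\vartheta$ are stationary.

Consider the corresponding variation of the minimal surface in $S^3$, with the frame fixed at the centre of $\Sigma$. The frames at the far ends of sides 3 and 4 are stationary. Hence all four boundary great circles are stationary. Strict stability of $R\subset\Sigma$ makes the variation tangential, and it vanishes as in Section 5.1.

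Proposition 9 gives convergent discrete surfaces whose mirrors bound similar prisms. These surfaces are doubly periodic. This proves (b). ∎

### 5.3 The triply periodic families

Let the quadrilateral of $f_0$ have angles $\pi/n_i$. Up to scale, a cmc quadrilateral of the same type is a rectangle $[0,1]\times[0,b]$ with metric $e^{2w}|dz|^2$ and principal curvatures $H\pm e^{-2w}$. Here
$$\Delta w+H^2e^{2w}-e^{-2w}=0, \tag{12}$$
with Neumann conditions and with the corner singularities prescribed by the angles. We regard $w$ as a symmetric function on the quotient of $f_0$ by the lattice of its reflection group. This is a closed surface tiled by copies of the rectangle.

Let $\Phi$ be $\langle\nu_1,\nu_3\rangle$ minus its value for $f_0$. The vanishing of the Gram determinant is a nontrivial quadratic equation for $\langle\nu_2,\nu_4\rangle$. So, locally, $\Phi=0$ forces the mirrors to bound a tetrahedron similar to the given one. This holds for smooth and discrete surfaces alike.

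Identify the rectangles by $z_2\mapsto z_2+(b-b_0)\chi(z_2)$, where $\chi=0$ near $0$ and $\chi=1$ near $b_0$. Any compact range of $b$ is covered by a suitable $\chi$. This identification is isometric near the corners, so (12) and $\Phi=0$ form a real-analytic system in $(w-w_0,H,b)$. The *real-analytic cmc family through $f_0$* means any real-analytic curve $(w_t,H_t,b_t)$ of solutions that contains $f_0$.

**The linearization in $(w,H)$ is invertible at $f_0$.** At $H=0$, the linearization of (12) does not involve $\dot H$. It is $\tilde\Delta\varphi+2\varphi=0$, with Neumann conditions, in the spherical metric $\tilde g=e^{-2w}|dz|^2$ of the Gauss image.

This quadrilateral has geodesic sides and angles $\pi-\pi/n_i<\pi$. Separation of variables at a corner gives $\varphi=\text{const}+O(\tilde r^{\,1+\varepsilon})$, with the corresponding bounds on derivatives. So Bochner's formula has no boundary or corner terms, and it gives
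$$\int|\operatorname{Hess}\varphi+\varphi\tilde g|^2=0.$$
Hence $\varphi=\langle\mathbf c,N\rangle$ for a constant vector $\mathbf c$. The Neumann conditions give $\mathbf c\perp\nu_i$ for all $i$, so $\varphi=0$.

Next vary $H$ with $w$ fixed. The frame rotates by a vector field $\mathbf r$ with $d\mathbf r=\pm N\times df$. Along side 2, of length $\ell_2$, this form equals $\pm\nu_2\,ds$. Therefore
$$\partial_H\Phi=\pm\ell_2\det(\nu_1,\nu_2,\nu_3)\ne0 .$$
The linearization is injective and has index zero, so it is invertible.

In particular a family exists near $f_0$, parametrized by $b$. On it $H\not\equiv0$, because for $H=0$ the number $b$ is the conformal modulus of the fixed Gauss image.

Now take any nonconstant analytic family through $f_0$. By the analytic Fredholm theorem, the linearization is invertible outside a discrete set of parameters $t$. By local uniqueness at $f_0$, the analytic function $b_t$ is nonconstant. So the nondegenerate parameters with rational $b_t$ are dense.

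At such a parameter the surface is square-tiled. If $H_t\neq0$, the substitution $u=w+\frac12\log|H|$, $\mu^2=|H|$ turns (12) into (7), with $\tau=H-H_t$. Proposition 9 gives triply periodic disk surfaces that converge to this member, rescaled to mean curvature one. A diagonal argument covers the remaining members. This proves (c). ∎
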